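# The exact stealthiness–performance tradeoff for actuator attacks on linear stochastic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Pasqualetti and Gupta bounded the estimation error that a stealthy actuator attack can cause, for one particular error weight. They proved the bound tight for right-invertible plants and left a gap for the others. We determine the exact tradeoff for every plant and every positive semidefinite weight. For their weight, the number of outputs in their bound must be replaced by the rank of the transfer matrix. For a general weight, the value is infinite exactly when a zero-dynamics condition fails, and is otherwise given by a convex program in two matrices. We also prove a strong converse: a single detector enforces this value against all causal attacks.

## 1. Setting

The plant is
$$x_{t+1}=Ax_t+B(u_t+a_t)+w_t,\qquad y_t=Cx_t+v_t,$$
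with $x_t\in\mathbb R^n$ and $y_t\in\mathbb R^m$. The control $u_t$ is a known measurable function of $y_1^t$, and $a_t$ is the attack. The vectors $x_1\sim\mathcal N(0,P)$, $w_t\sim\mathcal N(0,\Sigma_w)$ and $v_t\sim\mathcal N(0,\Sigma_v)$ are independent, and $\Sigma_w,\Sigma_v\succ0$.

As in [1], the controller runs the steady-state Kalman filter
$$\hat x_{t+1}=A\hat x_t+Bu_t+K(y_t-C\hat x_t),\qquad \hat x_1=0,$$
where
$$\Sigma=CPC^\top+\Sigma_v,\qquad K=APC^\top\Sigma^{-1},\qquad P=APA^\top-K\Sigma K^\top+\Sigma_w .$$
Our only assumption is that $F=A-KC$ is Schur stable. Unlike [1], we allow invariant zeros.

Put $H=\Sigma^{-1/2}C$, $e_t=x_t-\hat x_t$ and $z_t=\Sigma^{-1/2}(y_t-C\hat x_t)$. Let $e^0_t$ and $\xi_t$ be the values of $e_t$ and $z_t$ without attack. The $\xi_t$ are i.i.d. $\mathcal N(0,I)$, and
$$e_t=e_t^0+s_t,\qquad z_t=\xi_t+Hs_t,\qquad s_{t+1}=Fs_t+Ba_t,\qquad s_1=0. \tag{1}$$

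A *causal attack* is one in which $a_t$ is a measurable function of $x_1$, $w_1^{t-1}$, $v_1^t$ and independent private randomness $U$. For a weight $W\succeq0$, define
$$J_k=\frac1k\sum_{t=1}^k e_t^\top We_t,\qquad D_k=D(z_1^k\,\|\,\xi_1^k).$$
The map $y_1^k\mapsto z_1^k$ is a bijection, so $D_k$ is also the Kullback–Leibler divergence between the attacked and nominal measurements.

Fix $\epsilon>0$. We distinguish two notions from [1].

* An attack has **rate at most $\epsilon$** if $\limsup D_k/k\le\epsilon$.
* An attack is **$\epsilon$-stealthy** if the following holds for every $\beta\in(0,1)$. Every sequence of randomized tests on $y_1^k$ whose detection probabilities satisfy $0<1-p_k^D\le\beta$ for all $k$ has false-alarm probabilities with $\limsup-\frac1k\log p_k^F\le\epsilon$.

Let $\phi(x)=x-\log(1+x)$. For $r\ge1$, define $\Delta_r(\epsilon)\ge0$ by
$$r\,\phi\big(\Delta_r(\epsilon)/r\big)=2\epsilon,$$
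and set $\Delta_0=0$. In the notation of [1], $\Delta_r(\epsilon)=r(\bar\delta(\epsilon/r)-1)$.

## 2. Previous results

For $W=H^\top H$, Bai, Pasqualetti and Gupta [1] proved that attacks of rate at most $\epsilon$ satisfy
$$\limsup\mathbb EJ_k\le \operatorname{tr}(WP)+\Delta_m(\epsilon). \tag{2}$$
They attained this bound for right-invertible plants without invariant zeros. For non-right-invertible plants they gave a heuristic attack that leaves a gap. They state (2) for all $\epsilon$-stealthy attacks, but Section 9 shows that the rate hypothesis is needed.

The closest related results are these.

* Kung, Dey and Shi [2] showed that stealthy attacks on vector systems can cause unbounded damage.
* C. Fang et al. [3] constrained both error exponents. Their bound concerns attacks with i.i.d. Gaussian innovations and is attained for right-invertible plants.
* S. Fang and Zhu [4] gave exact spectral formulas for scalar outputs and stationary attacks independent of the plant noise.
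* Other formulations use an LQG cost [5], a likelihood-based penalty [6], or signal-norm constraints [7]. The last of these also relates unbounded impact to system zeros.

To my knowledge, the exact tradeoff was not known for non-right-invertible plants, even for $W=H^\top H$. Nor was it known for general plants and weights with feedback attacks.

Two methods used below come from information theory. Bounding an entropy rate by a log-determinant subject to a Riccati inequality comes from work on feedback capacity [8] and communication over LQG systems [9, 10]. Proving a strong converse by conditioning on an event follows Tyagi and Watanabe [11]. No theorem from these papers is assumed.

## 3. New results

### 3.1 The weight of [1]

Let $r$ be the rank of $C(\lambda I-A)^{-1}B$ over the field of rational functions. Right invertibility means $r=m$.

**Theorem 1.** *Let $W=H^\top H$.*

*(a) Every causal attack satisfies, for every $k$,*
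$$\mathbb EJ_k\le\operatorname{tr}(WP)+\Delta_r(D_k/k).$$

*(b) There is an $\epsilon$-stealthy attack, depending only on $U$, with $D_k\le k\epsilon$ for all $k$ and*
$$\mathbb EJ_k=\operatorname{tr}(WP)+\Delta_r(\epsilon)-O(1/k).$$

Since $\phi$ is strictly convex and $\phi(0)=0$, we have $\Delta_r(\epsilon)<\Delta_m(\epsilon)$ when $r<m$. Thus (2) is tight *only* for right-invertible plants. As $\epsilon\to0$, $\Delta_r(\epsilon)\sim2\sqrt{r\epsilon}$. In the second numerical example of [1], $m=3$ and $r=2$, so the exact curve is $\operatorname{tr}(WP)+\Delta_2(\epsilon)$.

### 3.2 Arbitrary weights

For other weights, the attacker's information matters.

**Information patterns.** A *pattern* is a filtration $\mathcal F_t=\sigma(U,p_1^0,\nu_1^t)$, $t\ge0$, with the following properties.

* The variables $p_1^0,x_1,(\nu_t,w_t,v_t)_{t\ge1}$ are centred, jointly Gaussian and independent of $U$.
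* The $\nu_t$ are i.i.d. $\mathcal N(0,I)$ and independent of $p_1^0$.
* The prediction $p_t^0=\mathbb E[e_t^0\mid\mathcal F_{t-1}]$ has constant covariance $S$, and for some matrices $\Gamma,\Lambda$ with $\Lambda\Lambda^\top\succ0$,
$$p_{t+1}^0=Fp_t^0+\Gamma\nu_t,\qquad \xi_t=Hp_t^0+\Lambda\nu_t .$$

An attack for this pattern is any sequence of $\mathcal F_t$-measurable $a_t$. It need not be linear, Gaussian or stationary. The two main patterns are as follows.

1. *The attacker reads the measurements.* Here $\nu_t=\xi_t$, $p^0_t=0$ and $S=0$.
2. *The attacker also reads the state.* Since $P\succeq\Sigma_w$, we may split $x_1=p_1^0+w_0$ into independent Gaussians with $w_0\sim\mathcal N(0,\Sigma_w)$. The attacker can simulate this split. Take $\nu_t=(\Sigma_w^{-1/2}w_{t-1},\Sigma_v^{-1/2}v_t)$. Then $p_t^0=e_t^0-w_{t-1}$ and $S=P-\Sigma_w$. This pattern gives the class of **all causal attacks**.

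**The hidden subspace.** We use standard geometric control notions [12]. Let $\mathcal V^*$ be the largest subspace of $\ker H$ with $F\mathcal V^*\subset\mathcal V^*+\operatorname{im}B$. Choose $L$ such that $F_L=F+BL$ leaves $\mathcal V^*$ invariant. Let $\mathcal V_+$ be the spectral subspace of $F_L|_{\mathcal V^*}$ for the eigenvalues of modulus at least one, and set
$$\mathcal R^*=\sum_{j=0}^{n-1}F_L^j(\mathcal V^*\cap\operatorname{im}B),\qquad \mathcal V=\mathcal R^*+\mathcal V_+ .$$
Then $H\mathcal V=0$ and $F\mathcal V\subset\mathcal V+\operatorname{im}B$. For a left-invertible plant whose invariant zeros all lie in the open unit disc, $\mathcal V=0$.

**The program.** Let $N$ have full row rank and kernel $\mathcal V+\operatorname{im}B$. It may have no rows. Define
$$J^*(\epsilon)=\operatorname{tr}(WP)+\sup\operatorname{tr}(WZ),$$
where the supremum is over symmetric $n\times n$ matrices $Y,Z$ satisfying

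$$Z\succeq Y\succeq-S, \tag{C1}$$
$$N(FZF^\top-Z)N^\top=0, \tag{C2}$$
$$\begin{pmatrix}N(FYF^\top-Y)N^\top&NFYH^\top\\ HYF^\top N^\top&I+HYH^\top\end{pmatrix}\succeq0, \tag{C3}$$
$$\operatorname{tr}(HZH^\top)-\log\det(I+HYH^\top)\le2\epsilon. \tag{C4}$$

This is a convex program. The pattern enters only through $S$ in (C1).

**Theorem 2.** *Fix a pattern and $W\succeq0$.*

*(a) If $W\mathcal V\neq0$, there are deterministic $\epsilon$-stealthy attacks with $\sup_kD_k<\infty$ and arbitrarily large $\liminf\mathbb EJ_k$.*

*(b) If $W\mathcal V=0$, then $J^*$ is finite and continuous on $(0,\infty)$, and*
$$\sup_{\text{attacks of rate}\,\le\,\epsilon}\ \limsup_{k\to\infty}\mathbb EJ_k=J^*(\epsilon).$$
*The supremum is approached by attacks that are also $\epsilon$-stealthy and for which $J_k$ converges in mean square to a constant.*

**Theorem 3.** *Fix a pattern, and let $W\mathcal V=0$ and $\gamma>0$. Put $k'=k+\lceil\sqrt k\rceil+n+1$.*

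*(a) There are tests on $y_1^{k'}$, not depending on the attack, with false-alarm probability at most $e^{-k\epsilon}$ and*
$$\sup_{\text{all attacks}}\mathbb P\big(J_k>J^*(\epsilon)+\gamma\ \text{ and no alarm}\big)\longrightarrow0 .$$

*(b) Every $\epsilon$-stealthy attack satisfies $\mathbb P(J_k>J^*(\epsilon)+\gamma)\to0$.*

By Theorem 2(b), the threshold in Theorem 3(b) is optimal. Theorem 3 requires no ergodicity or moment assumption on the attack.

## 4. Preliminaries

Let $X\in\mathbb R^d$ have finite divergence $D$ from $\mathcal N(0,I)$. Then $M=\mathbb EXX^\top$ is finite and $|\mathbb EX|^2\le2D$. The Gaussian maximum-entropy bound and the AM–GM inequality give
$$2D=\operatorname{tr}M+d\log2\pi-2h(X)\ \ge\ \operatorname{tr}M-d-\log\det M\ \ge\ d\,\phi\Big(\frac{\operatorname{tr}M}{d}-1\Big). \tag{3}$$

Call a centred Gaussian process *tame* if the covariance matrix of its first $k$ terms has operator norm bounded in $k$. The output of a stable linear system driven by Gaussian white noise from a centred Gaussian initial state is tame. So is a finite sum of jointly Gaussian tame processes.

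For a given pattern, put $p_t=p_t^0+s_t$ and $d_t=e_t^0-p_t^0$. Then
$$e_t=p_t+d_t,\qquad p_{t+1}=Fp_t+\Gamma\nu_t+Ba_t,\qquad z_t=Hp_t+\Lambda\nu_t. \tag{4}$$
Here $p_t$ is $\mathcal F_{t-1}$-measurable, so $z_1^k$ has a density. The process $d$ is tame and does not depend on the attack. Also, $d_t\sim\mathcal N(0,P-S)$ is independent of $\mathcal F_{t-1}$, whence
$$\mathbb Ee_t^\top We_t=\operatorname{tr}W(P-S)+\mathbb Ep_t^\top Wp_t. \tag{5}$$

The Kalman error $e^0_{t+1}$ is independent of $\xi_1^t$, which is $\mathcal F_t$-measurable. Hence $p^0_{t+1}$ is uncorrelated with $\xi_1^t$, and so independent of it. Computing the covariance of $(p^0_{t+1},\xi_t)$ gives
$$FSF^\top+\Gamma\Gamma^\top=S,\qquad FSH^\top+\Gamma\Lambda^\top=0,\qquad HSH^\top+\Lambda\Lambda^\top=I. \tag{6}$$
In particular, (C1) implies $I+HYH^\top\succeq\Lambda\Lambda^\top\succ0$.

**Lemma 4.**

*(a) Suppose an attack is $\epsilon$-stealthy and $\epsilon'>\epsilon$. If tests satisfy $p_k^F\le e^{-k\epsilon'}$ along an infinite set of $k$, then $p_k^D\to0$ along that set.*

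*(b) An attack of rate at most $\epsilon$ for which $z$ is tame is $\epsilon$-stealthy.*

*(c) If the law of $z_1^\infty$ is absolutely continuous with respect to that of $\xi_1^\infty$, the attack is $\epsilon$-stealthy for every $\epsilon$.*

*Proof.* (a) Suppose $p_k^D\ge b>0$ on an infinite subset. At those times, halve the test's alarm probability. At all other times, toss a fair coin. The new tests have $\frac12\le1-p_k^D\le1-\frac b2$ and $\limsup-\frac1k\log p_k^F\ge\epsilon'$, a contradiction.

(b) Under the attack, the log-likelihood ratio $\ell_k$ has mean $D_k$ and variance $\frac12\|\operatorname{Cov}(z_1^k)-I\|_{\rm F}^2=O(k)$. So $\mathbb P(\ell_k>k\epsilon')\to0$ for every $\epsilon'>\epsilon$. The claim follows because every test satisfies
$$p_k^F\ge e^{-k\epsilon'}\big(p_k^D-\mathbb P(\ell_k>k\epsilon')\big).$$

(c) If $p_k^F\to0$ along a subsequence, absolute continuity forces $p_k^D\to0$ along it. So $p_k^D\ge1-\beta$ for all $k$ implies $\inf_k p_k^F>0$. ∎

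Let $\pi$ be the orthogonal projection onto $\mathcal V^\perp$.

**Lemma 5.** *There is a constant $c$ such that, for every input sequence in (1) and every $k$,*
$$\sum_{t\le k}|\pi s_t|^2\le c\sum_{t\le k+n}|Hs_t|^2 .$$

*Proof.* Write $s_t=\sigma_t+\rho_t$ with $\sigma_t\in\mathcal V^*$ and $\rho_t\perp\mathcal V^*$. The decreasing sequence
$$\mathcal V_0=\ker H,\qquad \mathcal V_{j+1}=\ker H\cap F^{-1}(\mathcal V_j+\operatorname{im}B)$$
reaches $\mathcal V^*$ within $n$ steps. Thus $Hs_t=\dots=Hs_{t+n}=0$ implies $\rho_t=0$, whatever the state $s_t$ and the inputs. By linearity, $\rho_t$ is a fixed linear function of $Hs_t,\dots,Hs_{t+n}$.

It remains to bound the class $[\sigma_t]\in\mathcal V^*/\mathcal V$. Since $\mathcal V^*\cap\operatorname{im}B\subset\mathcal V$, the formula $\Psi(\sigma+Bb)=[\sigma]$ defines a linear map on $\mathcal V^*+\operatorname{im}B$. Apply it to the identity
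$$\sigma_{t+1}-F_L\sigma_t-B(a_t-Ls_t)=F_L\rho_t-\rho_{t+1}.$$
This gives $[\sigma_{t+1}]=F_L[\sigma_t]+\Psi(F_L\rho_t-\rho_{t+1})$. The map induced by $F_L$ on $\mathcal V^*/\mathcal V$ is Schur stable, because $\mathcal V\supset\mathcal V_+$. As $\sigma_1=0$, we obtain $\sum_{t\le k}|[\sigma_t]|^2\le c'\sum_{t\le k}|\rho_t|^2$. ∎

## 5. Proof of Theorem 1

In the delay variable $\lambda$, the map $a\mapsto Hs$ has transfer matrix $G(\lambda)=\lambda H(I-\lambda F)^{-1}B$. It has rank $r$, because
$$C(\mu I-F)^{-1}B=\big(I+C(\mu I-A)^{-1}K\big)^{-1}C(\mu I-A)^{-1}B .$$
If $r=0$, then $Hs\equiv0$ and both claims are trivial.

Let $r\ge1$. The Smith–McMillan form gives $G=M\,\Xi\,M'$, where:

* $\Xi$ is a nonsingular rational $r\times r$ matrix;
* $M$ is a polynomial $m\times r$ matrix with a polynomial left inverse;
* $M'$ is a polynomial matrix with a polynomial right inverse $M''$.

For any causal attack, $z_t=He_t+\Sigma^{-1/2}v_t$ with $v_t$ independent of $e_t$. Hence
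$$\Delta:=\mathbb EJ_k-\operatorname{tr}(WP)=\tfrac1k\,\mathbb E\big(|z_1^k|^2-|\xi_1^k|^2\big). \tag{7}$$

**(a)** Assume $D_k<\infty$. Multiplying $G$ by the left inverse of $M$ shows that $\Xi M'$ is a power series in $\lambda$. So $z_1^k-\xi_1^k$ always lies in the range of the $mk\times rk$ lower triangular block Toeplitz matrix of $M$. This range has dimension $rk$, since $M(0)$ is injective.

Let the rows of $Q$ be an orthonormal basis of this range. The components of $z_1^k$ and $\xi_1^k$ orthogonal to it coincide, so (7) gives $\mathbb E|Qz_1^k|^2=rk+k\Delta$. By data processing and (3),
$$2D_k\ge2D(Qz_1^k\,\|\,Q\xi_1^k)\ge rk\,\phi(\Delta/r).$$
Thus $\Delta\le\Delta_r(D_k/k)$.

**(b)** On the unit circle, $M^*M\succ0$. The matrix Fejér–Riesz theorem gives a real polynomial $r\times r$ matrix $R$, invertible on the closed unit disc, with $M^*M=R^*R$ on the circle.

Choose $j\ge0$ such that $\lambda^jM''\Xi^{-1}R^{-1}$ has no pole at $0$, so that it is a causal filter. Let $\alpha=\Delta_r(\epsilon)/r$. Generate $a$ by feeding this filter with $\sqrt\alpha\,\eta$, where the $\eta_t$ are private i.i.d. $\mathcal N(0,I_r)$ vectors. Then
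$$z=\xi+\sqrt\alpha\,\Theta\eta,\qquad\Theta=\lambda^jMR^{-1}.$$

The filter $\Theta$ is stable and satisfies $\Theta^*\Theta=I_r$ on the circle. Hence its $mk\times rk$ block Toeplitz matrix has singular values $\sigma_i\le1$. Its coefficients $\Theta_l$ decay exponentially and satisfy $\sum_l\|\Theta_l\|_{\rm F}^2=r$, so
$$\sum_{i=1}^{rk}\sigma_i^2=\sum_{l<k}(k-l)\|\Theta_l\|_{\rm F}^2=rk-O(1).$$
Therefore
$$2D_k=\sum_{i=1}^{rk}\phi(\alpha\sigma_i^2)\le rk\,\phi(\alpha)=2k\epsilon,\qquad \Delta=\frac\alpha k\sum_{i=1}^{rk}\sigma_i^2=\Delta_r(\epsilon)-O(1/k).$$
Since $z$ is tame, Lemma 4(b) shows that the attack is $\epsilon$-stealthy. ∎

## 6. The attacks for Theorem 2

### 6.1 Proof of part (a)

It suffices to find a deterministic input with $Hs_t=0$ for $t>n$ and $\liminf\frac1k\sum_{t\le k}s_t^\top Ws_t>0$. Each multiple of such an input has bounded $D_k$ and is stealthy by Lemma 4(c). Large multiples have arbitrarily large cost.

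Suppose first that $Wv\ne0$ for some $v\in\mathcal R^*$. The map $F_L|_{\mathcal R^*}$ is controllable with inputs in $\mathcal V^*\cap\operatorname{im}B$. So $s$ can be steered from $0$ to $v$ and back to $0$ inside $\mathcal R^*\subset\ker H$. Repeat this periodically.

Otherwise $W\mathcal V_+\ne0$. Let $\mathcal R$ be the reachable subspace of $(F,B)$. On $\mathbb R^n/\mathcal R$, the map $F_L$ agrees with the stable map $F$. Hence $\mathcal V_+\subset\mathcal R$.

The unobservable subspace $\mathcal O$ of $(F_L|_{\mathcal V_+},W)$ is a proper subspace of $\mathcal V_+$. Take a complex left eigenvector $f$ of $F_L$ on $\mathcal V_+/\mathcal O$, and a real $v\in\mathcal V_+$ with $f(v)\neq0$. Steer to $s_{n+1}=v$ and then apply $a_t=Ls_t$. For $t>n$ we have $Hs_t=0$ and $|f(s_t)|\ge|f(v)|$. By observability of the quotient, $\sum_{j=0}^{n-1}s_{t+j}^\top Ws_{t+j}\ge c|f(v)|^2$ for some $c>0$. ∎

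### 6.2 Achievability in part (b)

From now until Section 9, assume $W\mathcal V=0$.

**Proposition 6.** *Let $(Y,Z)$ satisfy (C1)–(C4), and let $\gamma>0$. There is an $\epsilon$-stealthy attack of rate at most $\epsilon$ for which $J_k$ converges in mean square to a constant greater than $\operatorname{tr}W(P+Z)-\gamma$.*

The attacker will split $p_t$ into two parts and keep one part, of covariance $S+Y$, independent of the past outputs. That part supplies the entropy needed for stealth.

*Proof.* **Step 1: two reductions.** Let $B'$ have range $\mathcal V+\operatorname{im}B$, and let $s'$ solve (1) with $B'$ and an adapted input $a'$. If $s_t-s_t'\in\mathcal V$, then
$$F(s_t-s'_t)-B'a'_t\in\mathcal V+\operatorname{im}B.$$
So the attacker can choose $a_t$, linearly in $(s_t-s_t',a_t')$, to make $s_{t+1}-s'_{t+1}\in\mathcal V$. Since $H\mathcal V=0$ and $W\mathcal V=0$, both systems have the same $z_t$ and $J_k$. We may therefore assume $\ker N=\operatorname{im}B$. The attacker can then make $p_{t+1}$ equal to any $\mathcal F_t$-measurable vector satisfying
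$$Np_{t+1}=N(Fp_t+\Gamma\nu_t). \tag{8}$$

Next let $Y_B=\sum_{j\ge0}F^jBB^\top(F^j)^\top$. By (6), $\mathcal S=\operatorname{im}(S+Y_B)$ is the smallest $F$-invariant subspace containing $\operatorname{im}\Gamma$ and $\operatorname{im}B$. It contains every $p_t$.

If $f\perp\mathcal S$, then $f$ is in the row space of $N$ and $F^\top f\perp\mathcal S$. Iterating (C2) gives $f^\top Zf=f^\top F^jZ(F^j)^\top f\to0$. By (C1), both $S+Z$ and $S+Y$ annihilate $f$. We may thus restrict the system and the constraints to $\mathcal S$, choosing $N$ of full row rank there. This lets us assume $S+Y_B\succ0$.

**Step 2: strict feasibility.** Let $Y_I=\sum_{j\ge0}F^j(F^j)^\top$, and fix $\tau>0$ with $S+Y_B-\tau Y_I\succ0$. For $0<\theta\le1$, put
$$Z_0=\theta Y_B,\qquad Y_0=\theta(Y_B-\tau Y_I).$$
This pair satisfies (C2), and satisfies (C1) strictly. In (C3), its upper left block is $\theta\tau NN^\top$, its off-diagonal blocks are $O(\theta)$, and its lower right block is $I+O(\theta)$. So for small $\theta$, (C3) is strict and (C4) holds.

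Replace $(Y,Z)$ by a convex combination that gives small positive weight to $(Y_0,Z_0)$. The objective changes by less than $\gamma$, and (C1) and (C3) become strict. Put
$$\tilde\Pi=S+Y\succ0,\qquad\hat\Pi=Z-Y\succ0,\qquad\Omega=I+HYH^\top .$$

**Step 3: the update rule.** Take independent $\hat p\sim\mathcal N(0,\hat\Pi)$, $\tilde p\sim\mathcal N(0,\tilde\Pi)$ and $\nu\sim\mathcal N(0,I)$. Define
$$b=N(F\tilde p+\Gamma\nu),\qquad \iota=H\tilde p+\Lambda\nu,\qquad R_0=N\tilde\Pi N^\top .$$
By (6), the covariance matrix of $(b,\iota)$ is the matrix in (C3) plus $\operatorname{diag}(R_0,0)$. So the regression residual
$$\rho=b-NFYH^\top\Omega^{-1}\iota$$
is independent of $\iota$ and has covariance $R\succ R_0$.

Draw an independent $\eta\sim\mathcal N(0,R_0-R_0R^{-1}R_0)$, which is nondegenerate, and set
$$\tilde b=R_0R^{-1}\rho+\eta,\qquad \hat b=NF\hat p+b-\tilde b .$$
Then $\mathbb E\tilde b\tilde b^\top=\mathbb E\tilde bb^\top=R_0$, so $\tilde b$ is independent of $(\hat p,\iota,\hat b)$. By (C2) and (6), the sum
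$$\hat b+\tilde b=N\big(F(\hat p+\tilde p)+\Gamma\nu\big)$$
has covariance $N(\hat\Pi+\tilde\Pi)N^\top$. Hence $\hat b$ has covariance $N\hat\Pi N^\top$.

Now extend these two vectors to state vectors:
$$\tilde p_+=\tilde\Pi N^\top(N\tilde\Pi N^\top)^{-1}\tilde b+\tilde\eta,\qquad \hat p_+=\hat\Pi N^\top(N\hat\Pi N^\top)^{-1}\hat b+\hat\eta .$$
Here $\tilde\eta$ and $\hat\eta$ are new independent centred Gaussians. Their covariances are $\Pi-\Pi N^\top(N\Pi N^\top)^{-1}N\Pi$ with $\Pi=\tilde\Pi$ and $\Pi=\hat\Pi$ respectively. Both are supported on $\ker N$ and nondegenerate there.

This defines a linear update of $q=(\hat p,\tilde p)$,
$$q_+=\Phi q+\text{a linear function of }(\nu,\eta,\tilde\eta,\hat\eta), \tag{9}$$
with the following properties.

1. The sum $p=\hat p+\tilde p$ obeys (8).
2. The law $\mathcal N(0,Q)$, where $Q=\operatorname{diag}(\hat\Pi,\tilde\Pi)$, is invariant.
3. The vector $\tilde p_+$ is a function of $(\tilde p,\nu,\eta,\tilde\eta)$. Under the invariant law it is independent of $(\hat p,\iota,\hat p_+)$.

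Moreover, $\Phi$ is Schur stable. By property 3 it is block triangular; call its diagonal blocks $\hat\Phi$ and $\tilde\Phi$. Under the invariant law,
$$\hat\Pi-\hat\Phi\hat\Pi\hat\Phi^\top=\operatorname{Cov}(\hat p_+\mid\hat p),\qquad \tilde\Pi-\tilde\Phi\tilde\Pi\tilde\Phi^\top=\operatorname{Cov}(\tilde p_+\mid\tilde p).$$
Both matrices are positive definite. Indeed, $\eta$ enters $N\hat p_+$ and $N\tilde p_+$ with coefficients $-I$ and $I$, while $\hat\eta$ and $\tilde\eta$ are nondegenerate on $\ker N$. Lyapunov's criterion gives stability of both blocks.

Run (9) from the invariant law, with output $z_t=H\hat p_t+\iota_t$. By property 3 and induction, $\tilde p_t$ is independent of $\hat p_t$ and the past outputs jointly. The same then holds for $\iota_t$, so the conditional covariance of $z_t$ given the past outputs is at least $\Omega$. Therefore the covariance matrix $\mathsf C_l$ of $l$ consecutive stationary outputs satisfies
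$$\det\mathsf C_l\ge(\det\Omega)^l. \tag{10}$$

**Step 4: starting from rest.** For $t\le n$, inject private i.i.d. standard Gaussian inputs. The conditional covariance of $a_1^n$ given $z_1^n$ is positive definite. So $\operatorname{Cov}(s_{n+1}\mid z_1^n)$ has the same range as $Y_B$. Since $p_{n+1}^0$ is independent of $(a_1^n,\xi_1^n)$,
$$\operatorname{Cov}(p_{n+1}\mid z_1^n)=S+\operatorname{Cov}(s_{n+1}\mid z_1^n)\succ0 .$$
Draw $\tilde p_{n+1}\sim\mathcal N(0,\tilde\Pi)$ independently, and put $\hat p_{n+1}=p_{n+1}-\tilde p_{n+1}$. From then on run (9), using the true $\nu_t$ and private randomness. Property 1 makes this an admissible attack.

For some $c\in(0,1]$ we have $\operatorname{Cov}(q_{n+1}\mid z_1^n)\succeq cQ$. Let $O_l$ map the initial state of (9) to its contribution to the next $l$ outputs. Then
$$\operatorname{Cov}(z_{n+1}^{n+l}\mid z_1^n)\succeq\mathsf C_l-(1-c)O_lQO_l^\top .$$
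The matrix $O_lQO_l^\top$ is at most $\mathsf C_l$ and has rank at most $2n$. So the right side has determinant at least $c^{2n}\det\mathsf C_l$. With (10), this gives
$$h(z_1^k)\ge\tfrac k2\log\det(2\pi e\,\Omega)-O(1).$$

By stability, $\mathbb Ep_tp_t^\top\to S+Z$, and so $\mathbb E|z_t|^2\to m+\operatorname{tr}(HZH^\top)$. The identity in (3) and (C4) now show that the rate is at most $\epsilon$.

The processes $z$ and $p+d$ are tame. Hence the attack is $\epsilon$-stealthy by Lemma 4(b), and $\operatorname{Var}J_k=O(1/k)$. Finally, (5) gives $\mathbb EJ_k\to\operatorname{tr}W(P+Z)$. ∎

## 7. The converse

We prove the converse in a form that survives conditioning on an event. This form also yields Theorem 3. Recall that $k'=k+\lceil\sqrt k\rceil+n+1$.

**Proposition 7.** *Fix $\kappa\ge1$. For each $k$ in an infinite set, take an attack, which may depend on $k$, and a probability measure $\mathbb Q_k\le\kappa\mathbb P$. Suppose that under $\mathbb Q_k$ the law of $z_1^{k'}$ has divergence at most $k\epsilon+o(k)$ from $\mathcal N(0,I)$. Then*
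$$\limsup_k\frac1k\sum_{t\le k}\mathbb E_{\mathbb Q_k}\,p_t^\top Wp_t\le J^*(\epsilon)-\operatorname{tr}W(P-S).$$

*Proof.* Pass to a subsequence realizing the limsup. All expectations and entropies below are under $\mathbb Q_k$.

Put $\bar p_t=\pi p_t$. The matrices $N$, $NF$, $H$ and $W$ vanish on $\mathcal V$, and $NB=0$. So (4) gives
$$N\bar p_{t+1}=N(F\bar p_t+\Gamma\nu_t),\qquad z_t=H\bar p_t+\Lambda\nu_t,\qquad p_t^\top Wp_t=\bar p_t^\top W\bar p_t. \tag{11}$$

**Step 1: energy.** By (3), $\mathbb E|z_1^{k'}|^2=O(k)$. Since $\mathbb Q_k\le\kappa\mathbb P$, the second moments of $\xi_t$ and $p_t^0$ are uniformly bounded. Lemma 5, with $Hs=z-\xi$, gives
$$\sum_{t\le k'-n}\mathbb E|\bar p_t|^2\le c_0k \tag{12}$$
for large $k$. The constant $c_0$ depends only on $\epsilon$, $\kappa$ and the model.

By pigeonhole, there is $T\in[k,k+\lceil\sqrt k\rceil]$ with $\mathbb E|\bar p_{T+1}|^2=O(\sqrt k)$. Also $\mathbb E|\bar p_1|^2=O(1)$. Write $\langle f_t\rangle=\frac1T\sum_{t\le T}\mathbb Ef_t$, and let
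$$\tilde p_t=\bar p_t-\mathbb E[\bar p_t\mid z_1^{t-1}].$$
Along a further subsequence,
$$\langle\bar p_t\bar p_t^\top\rangle\to S+Z,\qquad\langle\tilde p_t\tilde p_t^\top\rangle\to S+Y$$
for some symmetric $Y,Z$. By the choice of $T$, the same limits hold with $t+1$ in place of $t$. Orthogonality of conditional expectation gives (C1).

**Step 2: the noise stays almost white.** The chain rule for divergence gives
$$\sum_{t\le T}\mathbb E\,D\big(\mathbb Q_k(\nu_t\in\cdot\mid\mathcal F_{t-1})\,\big\|\,\mathcal N(0,I)\big)\le D(\mathbb Q_k\|\mathbb P)\le\log\kappa .$$
Hence $\langle|\mathbb E[\nu_t\mid\mathcal F_{t-1}]|^2\rangle\le2(\log\kappa)/T$. Both $\bar p_t$ and $\tilde p_t$ are $\mathcal F_{t-1}$-measurable, so Cauchy–Schwarz and (12) give
$$\langle\bar p_t\nu_t^\top\rangle\to0,\qquad\langle\tilde p_t\nu_t^\top\rangle\to0 .$$
By convexity, the time-averaged law of $\nu_t$ has divergence at most $(\log\kappa)/T$ from $\mathcal N(0,I)$. The first inequality in (3) then forces $\langle\nu_t\nu_t^\top\rangle\to I$.

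**Step 3: the matrix constraints.** Take averaged second moments in the first equation of (11), pass to the limit, and use (6). This gives (C2).

Put $\iota_t=H\tilde p_t+\Lambda\nu_t$, and fix vectors $f,g$. By (11), the variable
$$f^\top N(F\tilde p_t+\Gamma\nu_t)+g^\top\iota_t$$
differs from $f^\top N\bar p_{t+1}$ by a function of $z_1^t$. Conditional expectation minimizes mean square error, so
$$\big\langle(f^\top N\tilde p_{t+1})^2\big\rangle\le\big\langle\big(f^\top N(F\tilde p_t+\Gamma\nu_t)+g^\top\iota_t\big)^2\big\rangle .$$
By Step 2 and (6), the right side minus the left side converges to the quadratic form of the matrix in (C3) at $(f,g)$. This proves (C3).

**Step 4: the entropy constraint.** The difference $z_t-\iota_t$ is a function of $z_1^{t-1}$. The chain rule, the maximum-entropy bound and concavity of $\log\det$ therefore give
$$h(z_1^T)\le\sum_{t\le T}h(\iota_t)\le\tfrac T2\log\det\big(2\pi e\,\langle\iota_t\iota_t^\top\rangle\big).$$
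The divergence of $z_1^T$ is at most that of $z_1^{k'}$, and $T/k\to1$. So the identity in (3) yields
$$2\epsilon+o(1)\ge\langle|z_t|^2\rangle-m-\log\det\langle\iota_t\iota_t^\top\rangle .$$
The right side converges to $\operatorname{tr}(HZH^\top)-\log\det(I+HYH^\top)$, which proves (C4).

Thus $(Y,Z)$ is feasible. The limsup in the statement is at most $\operatorname{tr}W(S+Z)$, which is at most $J^*(\epsilon)-\operatorname{tr}W(P-S)$. ∎

**Proof of Theorem 2(b).** Proposition 7 with $\mathbb Q_k=\mathbb P$, together with (5), gives the upper bound. Proposition 6 gives the matching attacks. By (12), the common value is finite. Convexity of the constraints makes $J^*$ concave, and hence continuous, on $(0,\infty)$. ∎

## 8. Proof of Theorem 3

Let $\mathcal B_k$ be the event $\{J_k>J^*(\epsilon)+\gamma\}$.

**Step 1: a test for each attack.** Given an attack, let $\ell$ be its log-likelihood ratio for $z_1^{k'}$. Raise an alarm if
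$$\ell>k\epsilon+\log2\qquad\text{or}\qquad|z_1^{k'}|^2>c_1k .$$
Without attack, the first event has probability at most $\frac12e^{-k\epsilon}$ by Markov's inequality. The second has probability at most $2^{mk'/2}e^{-c_1k/4}$, which is at most $\frac12e^{-k\epsilon}$ for a large constant $c_1$.

Let $\mathcal A_k$ be the event of no alarm. We claim that
$$\sup_{\text{attacks}}\mathbb P(\mathcal A_k\cap\mathcal B_k)\to0. \tag{13}$$

**Step 2: the cross term in the cost.** Apply Lemma 5, and the law of large numbers for $\xi$ and $p^0$. They give a constant $c_2$ such that $\sum_{t\le k}|Wp_t|^2\le c_2k$ on $\mathcal A_k$, outside an event of probability $o(1)$ that does not depend on the attack. Define
$$g_t=Wp_t\,\mathbf 1\Big\{\sum_{j\le t}|Wp_j|^2\le c_2k\Big\}.$$
Then $g_t$ is $\mathcal F_{t-1}$-measurable, and $g=g_1^k$ satisfies $|g|^2\le c_2k$.

The vector $d_1^k$ is independent of $\mathcal F_0$. Gaussian regression therefore gives $d_1^k=\mathsf M\nu_1^k+d'$ with $d'$ independent of $\mathcal F_k$. Since $d_t$ is independent of $\nu_1^{t-1}$, the $(t,j)$ block of $\mathsf M$ vanishes for $j<t$. So the $j$th block of $\mathsf M^\top g$ is $\mathcal F_{j-1}$-measurable. By orthogonality of martingale increments,
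$$\mathbb E(g^\top d_1^k)^2=\mathbb E|\mathsf M^\top g|^2+\mathbb E\,g^\top\operatorname{Cov}(d')g=\mathbb E\,g^\top\operatorname{Cov}(d_1^k)g=O(k),$$
where the last step uses that $d$ is tame.

Also $\frac1k\sum_{t\le k} d_t^\top Wd_t\to\operatorname{tr}W(P-S)$ in probability. Thus on $\mathcal A_k$, outside an event whose probability is $o(1)$ uniformly over attacks,
$$J_k\le\frac1k\sum_{t\le k}p_t^\top Wp_t+\operatorname{tr}W(P-S)+\frac\gamma2 .$$

**Step 3: conditioning.** Suppose (13) fails. By Step 2, there is $b>0$ such that, for infinitely many $k$, some attack gives probability at least $b$ to the event
$$\mathcal E_k=\mathcal A_k\cap\Big\{\frac1k\sum_{t\le k}p_t^\top Wp_t>J^*(\epsilon)-\operatorname{tr}W(P-S)+\frac\gamma2\Big\}.$$
Let $\mathbb Q_k=\mathbb P(\cdot\mid\mathcal E_k)$, so that $\mathbb Q_k\le\mathbb P/b$. Under $\mathbb Q_k$, the density of $z_1^{k'}$ relative to $\mathcal N(0,I)$ is at most $2e^{k\epsilon}/b$. Its divergence is therefore at most $k\epsilon+O(1)$. Proposition 7 now contradicts the definition of $\mathcal E_k$. This proves (13).

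**Step 4: one test for all attacks.** Let $\mu$ be the nominal law of $z_1^{k'}$. The tests $0\le\varphi\le1$ with $\int\varphi\,d\mu\le e^{-k\epsilon}$ form a convex, weak-* compact subset of $L^\infty(\mu)$.

For an attack $a$, let $f_a\in L^1(\mu)$ be the density of the measure $\mathbb P(\mathcal B_k,\ z_1^{k'}\in\cdot)$. These densities form a convex set, because the attacker can randomize between strategies. The payoff $\int(1-\varphi)f_a\,d\mu$ is affine and continuous in each argument. Sion's minimax theorem [13] gives
$$\min_\varphi\sup_a\int(1-\varphi)f_a\,d\mu=\sup_a\min_\varphi\int(1-\varphi)f_a\,d\mu .$$
The right side tends to zero by (13). This proves (a).

For (b), use continuity to choose $\epsilon''>\epsilon'>\epsilon$ with $J^*(\epsilon'')<J^*(\epsilon)+\gamma/2$. Take the tests from (a) for the parameters $\epsilon''$ and $\gamma/2$. For large $k$, their false-alarm probability is at most $e^{-k'\epsilon'}$. By Lemma 4(a), they detect an $\epsilon$-stealthy attack with probability tending to zero. Together with (a), this gives $\mathbb P(\mathcal B_k)\to0$. ∎

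## 9. Two examples

### Stealthiness alone does not bound the expected error

Let $W=H^\top H$ and $r\ge1$. Choose $b$ and $j$ with $HF^jBb\ne0$. Draw a private time $\tau\ge1$ with $\mathbb P(\tau=t)=2^{-t}$, and inject $a_t=2^tb\,\mathbf 1\{\tau=t\}$.

Given $\tau$, the sequence $z-\xi$ is deterministic and square summable. By the Cameron–Martin theorem, the law of $z_1^\infty$ is absolutely continuous with respect to the nominal law. By Lemma 4(c), the attack is $\epsilon$-stealthy for every $\epsilon$. Yet the event $\tau=k-j-1$ alone gives
$$\mathbb EJ_k\ge k^{-1}2^{k-j-1}|HF^jBb|^2\to\infty .$$
By Theorem 1(a), also $D_k/k\to\infty$.

So $\epsilon$-stealthiness does not imply rate at most $\epsilon$, contrary to [1, Theorem 1(iii)], and it does not imply (2). The sharp bound that does follow from stealthiness is the bound in probability of Theorem 3(b).

### Knowing the state can help the attacker

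For $W=H^\top H$, Theorem 1 shows that observations are useless to the attacker on every plant. This fails for other weights. Take
$$A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad B=\begin{pmatrix}2\\1\end{pmatrix},\quad C=(1\ \ 0),\quad\Sigma_w=W=I,\quad\Sigma_v=1 .$$
Then $P=\operatorname{diag}(2,1)$, $F=A$, $H=C/\sqrt3$, $\mathcal V=0$ and $N=(1\ \ {-2})$. The nominal cost is $3$.

If the attacker reads only the measurements, then $S=0$ and $Z\succeq0$. Constraint (C4) gives $Z_{11}\le3\Delta_1(\epsilon)$. Constraint (C2) gives $3Z_{22}=4Z_{12}-Z_{11}\le4\sqrt{Z_{11}Z_{22}}$. Hence
$$J^*(\epsilon)\le3+\tfrac{25}3\Delta_1(\epsilon)\longrightarrow3\qquad(\epsilon\to0).$$

If the attacker also reads the state, then $S=\operatorname{diag}(1,0)$. The pair
$$Z=\begin{pmatrix}0&6/5\\6/5&8/5\end{pmatrix},\qquad Y=\begin{pmatrix}0&6/5\\6/5&36/25\end{pmatrix}$$
satisfies (C1)–(C3) and makes the left side of (C4) zero. So $J^*(\epsilon)\ge23/5$ for every $\epsilon>0$. This attacker can raise the mean square error by more than half at an arbitrarily small divergence rate.
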